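\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\newenvironment{proofclaim}{\noindent\textit{Proof of claim.} }{\hfill$\lozenge$\par\medskip}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Guarding plane graphs with $n/3$ edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge of a plane graph guards the faces that are incident with one of its ends. We study how many edges are needed to guard all faces of a plane graph on $n$ vertices. Disjoint triangles need $\floor{n/3}$ edges. Everett and Rivera-Campo (1997) proved the upper bound $2n/5$, which Biniaz, Bose, Ooms, and Verdonschot (2019) improved to $3n/8$. We close the gap by showing that $\floor{n/3}$ edges always suffice. One step of the proof adapts the gluing along small separations that Chuet, Demaret, La, and Pirot (2025) developed for the fractional domatic number.
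\end{abstract}

\section{Introduction}

Given a plane graph $G$, an edge \emph{guards} a face if at least one of its ends lies on the boundary of that face. A \emph{guard set} of $G$ is a set of edges that guards every face. This notion comes from the art gallery problem on polyhedral terrains, where each guard patrols an edge~\cite{BSTZ97,Urr00}. The basic extremal question is how large a minimum guard set of an $n$-vertex plane graph can be. If $G$ consists of $\floor{n/3}$ disjoint triangles drawn side by side, and at most two isolated vertices, then every triangle needs its own edge. Whether $\floor{n/3}$ edges always suffice is a question that goes back to the 1990s; see~\cite{BKL03,BBOV19}. Two ideas from earlier work are relevant here.

\paragraph{Averaging over guard sets}
Everett and Rivera-Campo~\cite{ERC97} built several guard sets from a proper $4$-colouring and bounded the sum of their sizes. They obtained $n/3$ for triangulations and $2n/5$ for all plane graphs.

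\paragraph{Guard colourings}
Bose, Kirkpatrick, and Li~\cite{BKL03} colour the vertices red and blue, so that every face contains both colours and a monochromatic edge. Let $M$ be a maximal matching of monochromatic edges. Then $M$ is a guard set. Edges covering the red vertices form a second guard set, and edges covering the blue vertices form a third. Using $M$, these last two need only $n-|M|$ edges in total. So one of the three sets has size at most $n/3$.

Such a colouring need not exist~\cite{BBOV19}, because of faces of length $4$. For example, every edge of the cuboctahedron lies on one of its $8$ triangles and one of its $6$ quadrilaterals. If no face is monochromatic, exactly $8$ edges are monochromatic. Each quadrilateral has an even number of them, so at least two quadrilaterals have none.

\subsection*{Extremal size of a guard set}

For a plane graph with $\alpha$ faces of length $4$, the bound $n/3+\alpha$ was proved in~\cite{BKL03}. Biniaz, Bose, Ooms, and Verdonschot~\cite{BBOV19} improved it to $n/3+\alpha/9$, and to $n/3$ when these faces are far apart. They also proved the bound $3n/8$ for all plane graphs, which is the best general bound that we know of. Jungeblut and Ueckerdt~\cite{JU20} obtained $n/3$ for quadrangulations. Our main result determines the extremal value.

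\begin{thm}\label{thm:main}
Every plane graph with $n\ge 3$ vertices and at least one edge has a guard set of size at most $\floor{n/3}$.
\end{thm}

The example of disjoint triangles shows that this is best possible for every $n\ge3$.

\subsection*{Guard sets and the fractional domatic number}

One step of our proof draws on the work of Chuet, Demaret, La, and Pirot~\cite{CDLP25}, who bound the domination number by constructing a family of dominating sets with small overlaps. Their induction rests on two devices. First, a vertex may have only part of its demand met on one side of a separation, the rest being supplied by the other side. Second, a part attached along two vertices is given two colourings, one in which these vertices agree and one in which they are disjoint. It can then be glued to any colouring of the remainder.

We use a form of the second device in Case~1 of Lemma~\ref{lem:colouring}. That lemma weakens guard colourings into something that always exists, in a way that resembles the first device. We no longer ask each face for a monochromatic edge. We ask each bichromatic edge to be followed or preceded by a monochromatic one, and either of its two faces may meet this demand. A face without monochromatic edges then receives help across each of its sides. Euler's formula shows that this is enough to guard all such faces at no extra cost. No theorem of~\cite{CDLP25} is needed. The count over three guard sets is that of~\cite{BKL03}, and the reduction of vertices of small degree is that of~\cite{BBOV19}.

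\subsection*{Outline and terminology}

Graphs are simple unless they are called multigraphs, and multigraphs have no loops. The \emph{length} of a face is the total length of its boundary walks. A face \emph{contains} the vertices and edges of its boundary. A set of edges \emph{covers} their ends. We write $\nu(J)$ for the matching number of a graph $J$.

A \emph{colouring} assigns red or blue to each vertex. An edge is \emph{monochromatic} if its ends have the same colour, and \emph{bichromatic} otherwise. A bichromatic edge is \emph{supported} if it is immediately preceded or followed by a monochromatic edge on the boundary walk of some face. A face is \emph{alternating} if it contains no monochromatic edge.

We use three standard properties of plane graphs~\cite[Chapter~4]{Die17}. If the graph is not a forest, every face contains a cycle. If it is connected, only a cut-vertex can appear twice on the boundary walk of a face. If it is $3$-connected, every face is bounded by an induced cycle, and two faces with two common vertices share an edge joining them.

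Section~\ref{sec:colouring} constructs the colouring. Section~\ref{sec:bound} turns it into three guard sets when the graph has no small separation, and then proves Theorem~\ref{thm:main}. Sections~\ref{sec:discussion} and~\ref{sec:open} contain remarks and open problems.

\section{Colourings with partial demands}\label{sec:colouring}

For the induction to go through, we precolour the outer face and place no demand on its edges.

\begin{lemma}\label{lem:colouring}
Let $G$ be a connected plane multigraph whose faces have length at least $3$, and whose outer face is bounded by a triangle $T$. Every colouring of $T$ that uses both colours extends to a colouring of $G$ in which
\begin{enumerate}[label=(\roman*)]
\item every face contains both colours, and
\item every bichromatic edge that is not in $T$ is supported.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of vertices.

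\paragraph{Case 1.} Suppose that $G$ has parallel edges. Choose two of them, $e$ and $e'$, with ends $x$ and $w$, so that the closed disc $\Delta$ that they bound is minimal. No other edge in $\Delta$ joins $x$ and $w$. Since no face has length $2$, there is a vertex in the interior of $\Delta$. Some vertex of $T$ lies outside $\Delta$.

Delete everything in the interior of $\Delta$, merge $e$ and $e'$ into one edge, and colour the resulting multigraph by induction. If the merged edge is bichromatic, then it is in $T$ or it is supported on one of its two faces. So we may name the edges so that $e'$ is monochromatic, is in $T$, or is supported on a face outside $\Delta$. It remains to colour the interior of $\Delta$ and to take care of $e$.

Let $F$ be the face in $\Delta$ that contains $e$. As $G$ is connected, one of $x$ and $w$, say $w$, has a neighbour in the interior of $\Delta$. The boundary walk of $F$ therefore contains $e$ followed by an edge $wy$, with $y$ in the interior of $\Delta$. Give $y$ the colour that $x$ does not have. Then exactly one of $e$ and $wy$ is monochromatic, and it supports the other one on $F$.

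Take the part of $G$ drawn in $\Delta$. If $F$ has length at least $4$, add an edge $xy$ in $F$ that cuts off the triangle $xwy$. Then delete $e$. The resulting multigraph $G_1$ is connected, has fewer vertices than $G$, and has no face of length less than $3$. Its outer face is bounded by the triangle formed by $e'$, $wy$, and $yx$, which has both colours. Extend the colouring to $G_1$ by induction.

Property (i) holds, since $F$ contains $x$ and $y$ and every other face is inherited from one of the two smaller multigraphs. The edge $xy$ is bichromatic, so it supports nothing. Hence the edges supported on inner faces of $G_1$ are also supported in $G$. We have already dealt with $e$, $e'$, and $wy$. Finally, if $xy$ was not added,then $F$ is a triangle with both colours, and $xy$ is supported on $F$. This proves (ii).

\paragraph{Case 2.} Suppose that $G$ is simple and has an edge $e\notin T$ that lies on no face of length $3$. Then $G/e$ has no loop. At most one end of $e$ is in $T$, so $T$ still bounds the outer face. If $e$ is a bridge, its face also contains a cycle and has length at least $5$. Thus all faces of $G/e$ have length at least $3$.

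Colour $G/e$ by induction, and give both ends of $e$ the colour of the contracted vertex. Property (i) is preserved. Two edges that are consecutive on a face of $G/e$ are either consecutive in $G$ or separated only by the monochromatic edge $e$. So (ii) is preserved as well.

\paragraph{Case 3.} Suppose that $G$ is simple and that every edge outside $T$ lies on a face of length $3$. Inside each inner face, draw a triangle on three of its vertices. By the Four Colour Theorem~\cite{RSST97}, the resulting multigraph has a proper $4$-colouring. Every face of $G$, including the outer one, contains at least three of the four colours. Split these colours into two pairs, called red and blue, in agreement with the precolouring of $T$. Then (i) holds. Each face of length $3$ has exactly one monochromatic edge, which supports the other two. This gives (ii).
\end{proof}

\begin{cor}\label{cor:colouring}
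Every $3$-connected plane graph has a colouring in which every face contains both colours and every bichromatic edge is supported.
\end{cor}

\begin{proof}
Let $x,w,y$ be consecutive vertices of a face. If this face is not a triangle, add the edge $xy$ inside it. Regard $xwy$ as the outer face, colour $x$ red and $w,y$ blue, and apply Lemma~\ref{lem:colouring}. The edge $wy$ supports $xw$, and it supports $xy$ if that edge was not added. If $xy$ was added, it supports nothing and may be deleted.
\end{proof}

\section{Upper bound on the size of a guard set}\label{sec:bound}

\subsection{Technical tools}

A graph $K$ is \emph{factor-critical} if $K-v$ has a perfect matching for every vertex $v$. We use the Gallai--Edmonds theorem~\cite[Theorem 3.2.1]{LP86}.

\begin{thm}[Gallai, Edmonds]\label{thm:GE}
Let $J$ be a graph. Let $D$ be the set of vertices missed by some maximum matching, let $A$ be the set of vertices outside $D$ with a neighbour in $D$, and let $B=V(J)\setminus(A\cup D)$. Then $J[B]$ has a perfect matching, every component $K$ of $J[D]$ is factor-critical, and
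\[
\nu(J)=|A|+\frac{|B|}{2}+\sum_K\frac{|V(K)|-1}{2}.
\]
\end{thm}

\begin{fact}\label{fact:four}
A connected triangle-free factor-critical graph $K$ with more than one vertex has at least four vertices that are not cut-vertices.
\end{fact}

\begin{proof}
Let $L$ be an end block of $K$. Let $z$ be its cut-vertex, or any vertex if $L=K$. Then $L-z$ is a component of $K-z$, so it has even order. This order is not $2$, because a block on three vertices is a triangle. No vertex of $L-z$ is a cut-vertex of $K$.
\end{proof}

\begin{fact}\label{fact:euler}
Let $\Lambda$ be a plane bipartite multigraph with parts $\mathcal S\ne\emptyset$ and $N$, and without isolated vertices. Suppose that every $Q\in\mathcal S$ has degree at least $2$, and that consecutive edges around $Q$ lead to different vertices. Then
\[
\sum_{Q\in\mathcal S}(\deg(Q)-2)\le 2|N|-4.
\]
\end{fact}

\begin{proof}
No boundary walk has length $2$, so every face has length at least $4$. Euler's formula gives $|E(\Lambda)|\le 2|\mathcal S|+2|N|-4$.
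\end{proof}

\subsection{Three guard sets}

The next lemma is the base case of the induction that proves Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:base}
Let $G$ be a $3$-connected plane graph on $n$ vertices. Suppose that every triangle bounds a face, and that no vertex of degree $3$ lies on a triangle. Then $G$ has three guard sets whose sizes sum to at most $n$.
\end{lemma}

\begin{proof}
Colour $G$ as in Corollary~\ref{cor:colouring}. Since every triangle bounds a face, no triangle is monochromatic. Every alternating face $Q$ has even length, at least $4$. For each edge $e$ of $Q$, fix a monochromatic edge that supports $e$, and call it the \emph{link} of $e$. It lies on the face across $e$ from $Q$. Its \emph{tail} is the end that it shares with $e$, and its other end is its \emph{head}.

\paragraph{The first two guard sets}
Call a vertex \emph{spare} if it has degree $3$, lies on an alternating face, and is incident with a monochromatic edge. That edge is unique, and its other end is the \emph{mate} of the spare vertex. A spare vertex lies on exactly one alternating face, and its other two faces contain its mate.

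For each alternating face that contains a spare vertex whose mate is not spare, select one such vertex. Let $W$ be the set of selected vertices. Every face still contains both colours outside $W$. Indeed, an alternating face has at least two vertices of each colour and at most one vertex of $W$. Any other face containing $w\in W$ also contains the mate of $w$, which has the same colour and is not in $W$.

Let $J$ be the graph on $V(G)\setminus W$ formed by the monochromatic edges, and let $M$ be a maximum matching of $J$. Let $\Gamma_1$ consist of the red edges of $M$, together with one edge of $G$ at each unmatched red vertex of $J$. Define $\Gamma_2$ in the same way for blue. Both are guard sets, and
\[
|\Gamma_1|+|\Gamma_2|\le n-|W|-\nu(J).
\]
It remains to find a guard set $\Gamma_3$ of size at most $|W|+\nu(J)$.

\paragraph{The form of the third guard set}
Apply Theorem~\ref{thm:GE} to $J$, and put $X=A\cup W$. Call a component of $J[D]$ a \emph{blossom} if it has more than one vertex. Using Fact~\ref{fact:four}, fix four vertices of each blossom that are not cut-vertices of it, and call them its \emph{candidates}. The set $\Gamma_3$ will consist of
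\begin{itemize}
\item a perfect matching of $J[B]$;
\item for each blossom, a matching covering all its vertices except one candidate, which we say is \emph{exposed};
\item for each $x\in X$, one edge of $G$ incident with $x$.
\end{itemize}
Whatever choices we make, $|\Gamma_3|\le |W|+\nu(J)$. A monochromatic edge either has an end in $X\cup B$ or has both ends in one blossom. In both cases $\Gamma_3$ covers one of its ends. So only the alternating faces need attention.

Call the faces of the union of all blossoms \emph{regions}. Every face of $G$ and every vertex of $X$ lies in exactly one region. Each blossom $K$ is incident with exactly one region that lies in the unbounded face of $K$, and we call $K$ a \emph{child} of that region. Apart from its children, a region is incident with at most one blossom, which encloses it and is called its \emph{parent}.

We process the regions from the outside inwards. When we reach a region $R$, the exposed vertex of its parent has already been chosen. We must choose the exposed vertices of the children of $R$, and the edges at the vertices of $X$ in $R$, so that all alternating faces in $R$ are guarded. Fix $R$ for the rest of the proof.

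Call an alternating face in $R$ \emph{critical} if
\begin{itemize}
\item all its vertices are in $D$, and no two of them are in the same blossom; and
\item each of its vertices that lies in a blossom is a candidate of a child or the exposed vertex of the parent.
\end{itemize}
The other alternating faces in $R$ are guarded regardless of our choices. A critical face contains no spare vertex. Otherwise it would contain either a vertex of $W$, or a spare vertex whose mate is spare; such a pair forms a component of $J$ and so lies in $B$.

For every edge of a critical face, the head of its link lies in $X$ or in the same blossom as the tail. The \emph{target} of the edge is this head in the first case, and this blossom in the second. A vertex $c$ of a critical face $Q$ is \emph{doubled in $Q$} if both edges of $Q$ at $c$ have the blossom containing $c$ as their target. Both links then have tail $c$.

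\begin{claim}\label{cl:double}
A vertex is doubled in at most one critical face of $R$.
\end{claim}

\begin{proofclaim}
Let $c$ be doubled in $Q$, and let $K$ be its blossom. Around $c$, only the two edges of $Q$ lie between the two links. So $Q$ is the only alternating face in this angle of $K$ at $c$. Since $c$ is not a cut-vertex of $K$, at most one angle of $K$ at $c$ belongs to the face of $K$ containing $R$.
\end{proofclaim}

\begin{claim}\label{cl:targets}
If consecutive edges $uw$ and $wu'$ of a critical face $Q$ have the same target, then $w$ is doubled in $Q$.
\end{claim}

\begin{proofclaim}
A target has the colour of the corresponding tail. So either the tails are $u$ and $u'$, or both are $w$. If the target is a blossom, the first case is excluded by the definition of a critical face, and $w$ is doubled in the second.

Suppose that the target is a vertex $x\in X$. If both tails are $w$, then $wx$ is next to both $wu$ and $wu'$ around $w$. So $w$ has degree $3$ and is spare, a contradiction. If the tails are $u$ and $u'$, then the two faces across $uw$ and $wu'$ both contain $w$ and $x$. These faces are distinct, so by $3$-connectivity they share the edge $wx$. Hence $w$ has degree $3$ and lies on the triangle $uwx$, again a contradiction.
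\end{proofclaim}

\paragraph{A fractional solution}
For a critical face $Q$, let $j(Q)$ be the number of vertices that are doubled in $Q$ and belong to children of $R$. Give two tokens to each vertex of $X$ in $R$ and to each child of $R$. The parent gets none.

\begin{claim}\label{cl:tokens}
The tokens can be handed out so that every critical face $Q$ with $j(Q)\le1$ receives exactly $2-j(Q)$ of them, all from targets of its edges.
\end{claim}

\begin{proofclaim}
Place a node inside each critical face $Q$. For every edge $e$ of $Q$, draw a curve from this node to the target of $e$ as follows. If the target is a blossom, the curve runs inside $Q$ to the tail of the link; at a doubled vertex we draw only one such curve. If the target is $x\in X$, the curve crosses $e$ at its midpoint and then follows the link to $x$, inside the face $F$ across $e$.

A curve of the second kind cuts off from $F$ only the tail, the link, and half of $e$. The tail is not in $X$, and the link is not an edge of an alternating face. Hence no other curve in $F$ has an end on this part of the boundary, and the curves can be drawn without crossings. They cross no edge of a blossom. After contracting each blossom, they form a plane bipartite multigraph between critical faces and targets. By Claim~\ref{cl:targets}, consecutive edges around a critical face lead to different targets.

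The degree of $Q$ in this multigraph is its length minus the number of its doubled vertices. Hence $\deg(Q)\ge 4-j(Q)$, unless the exposed vertex of the parent is doubled in $Q$. In that case $\deg(Q)\ge3-j(Q)$, and by Claim~\ref{cl:double} this happens for at most one face.

Let $\mathcal S$ be a non-empty set of critical faces with $j\le1$, and let $N$ be the set of their targets. By Fact~\ref{fact:euler},
\[
\sum_{Q\in\mathcal S}(2-j(Q))\le 1+\sum_{Q\in\mathcal S}(\deg(Q)-2)\le 2|N|-3.
\]
The members of $N$ hold at least $2|N|-2$ tokens. The claim follows from Hall's theorem.
\end{proofclaim}

\paragraph{Rounding}
Each child $K$ gives tokens to at most two faces, and each of these contains exactly one vertex of $K$. So we can pick two candidates of $K$ that lie on none of these faces. Call them the \emph{finalists} of $K$; one of them will be exposed.

A critical face is now certain to be guarded if it contains a vertex of a child that is not a finalist. Call the other critical faces \emph{pending}. All tokens received by pending faces come from $X$.

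If a child has a finalist that is doubled in no pending face, expose that finalist. Call the remaining children \emph{open}. By Claim~\ref{cl:double}, each finalist $c$ of an open child is doubled in exactly one pending face $Q_c$.

We set up a second assignment problem. The \emph{clients} are the open children and the pending faces with $j=0$. The \emph{servers} are the vertices of $X$ in $R$, each of capacity $1$, and the pending faces $Q$ with $j(Q)\ge2$, each of capacity $j(Q)-1$. Every client makes two requests.
\begin{itemize}
\item A pending face with $j=0$ makes one request for each of its two tokens, to the vertex that gave it.
\item An open child makes one request for each finalist $c$. If $j(Q_c)=1$, the request goes to the vertex that gave $Q_c$ its token. If $j(Q_c)\ge2$, it goes to $Q_c$.
\end{itemize}
A vertex of $X$ receives at most two requests. A face $Q$ receives at most $j(Q)\le2(j(Q)-1)$. Thus no server receives more than twice its capacity. By Hall's theorem, we can grant exactly one request of every client without exceeding any capacity.

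In each open child, expose the finalist whose request is granted. If $x\in X$ grants a request, then this request comes from a token that $x$ gave to some face $Q$. Choose as the edge at $x$ a link with head $x$ and tail on $Q$. The edges at the other vertices of $X$ in $R$ are arbitrary.

We check that every pending face $Q$ is guarded. If $j(Q)=0$, it is guarded by the edge at its server. Let $j(Q)\ge1$. If one of the vertices counted by $j(Q)$ is not exposed, then $\Gamma_3$ covers it. Otherwise each of them is a finalist of an open child whose request was granted. This is impossible when $j(Q)\ge2$, since $Q$ has capacity $j(Q)-1$. When $j(Q)=1$, the edge at the vertex that granted the request guards $Q$.

Once all regions are processed, $\Gamma_3$ is a guard set, and $|\Gamma_1|+|\Gamma_2|+|\Gamma_3|\le n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

A forest has a single face, which any edge guards. So it suffices to prove the following statement.

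\begin{thm}\label{thm:technical}
Every $n$-vertex plane graph that contains a cycle has a guard set of size at most $n/3$.
\end{thm}

\begin{proof}
Let $G$ be a counterexample with as few vertices as possible, and view it as drawn on the sphere. For $Y\subsetneq V(G)$, let $\Gamma(Y)$ be a minimum guard set of $G[Y]$ if this graph contains a cycle, and the empty set otherwise. By minimality, $|\Gamma(Y)|\le\floor{|Y|/3}$.

A face of $G$ with all its vertices in $Y$ is a face of $G[Y]$, and it contains a cycle. So $\Gamma(Y)$ guards every such face. We use this throughout.

\begin{claim}\label{cl:2conn}
$G$ is $2$-connected.
\end{claim}

\begin{proofclaim}
Suppose not. Then some closed curve meets $G$ in a set $Z$ of at most one vertex, otherwise runs inside one face $F$, and has non-empty vertex sets $H$ and $H'$ on its two sides. We take $Z=\emptyset$ if $G$ is disconnected.

Every face other than $F$ has its vertices in $H\cup Z$ or in $H'\cup Z$. The boundary of $F$ contains the boundary of a face of each of $G[H\cup Z]$ and $G[H'\cup Z]$, and one of these graphs contains a cycle. So $\Gamma(H\cup Z)\cup\Gamma(H'\cup Z)$ is a guard set. Its size is at most $n/3$, unless $Z=\{z\}$ and $|H|\equiv2\pmod3$. In that case, an edge at $z$ together with $\Gamma(H)\cup\Gamma(H')$ is a guard set of size at most $1+(|H|-2)/3+|H'|/3=n/3$.
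\end{proofclaim}

\begin{claim}\label{cl:degree}
$G$ has no vertex of degree $2$, and no vertex of degree $3$ on a triangle.
\end{claim}

\begin{proofclaim}
If $v$ has degree $2$, let $x$ be a neighbour of $v$ and let $y\ne v$ be a neighbour of $x$. If $v$ has degree $3$ and lies on a triangle, let that triangle be $vxy$. In both cases $xy$ guards all faces containing $v$, $x$, or $y$. Adding $\Gamma(V(G)\setminus\{v,x,y\})$ gives a guard set of size at most $n/3$.
\end{proofclaim}

\begin{claim}\label{cl:3conn}
$G$ is $3$-connected.
\end{claim}

\begin{proofclaim}
By Claim~\ref{cl:degree} we have $n\ge4$. Suppose that $Z=\{x,w\}$ separates $G$.

Assume first that $xw$ is an edge. There is a closed curve, formed by $xw$ and an arc through a face $F$, with non-empty vertex sets $H$ and $H'$ on its two sides. The graph $G[H'\cup Z]$ contains a cycle, and $F$ contains all vertices of one of its faces. Hence $\Gamma(H\cup Z)\cup\Gamma(H'\cup Z)$ is a guard set. If $3$ divides $|H|$, its size is at most $|H|/3+(|H'|+2)/3=n/3$. If not, $\{xw\}\cup\Gamma(H)\cup\Gamma(H')$ is a guard set of size at most $1+(|H|-1)/3+|H'|/3=n/3$.

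Assume now that $xw$ is not an edge. There is a closed curve through $x$, $w$, and two faces $F$ and $F'$, with non-empty vertex sets $H$ and $H'$ on its two sides. If $|H|\equiv|H'|\equiv2\pmod3$, take an edge at $x$, an edge at $w$, and $\Gamma(H)\cup\Gamma(H')$. This is a guard set of size at most $2+(|H|+|H'|-4)/3=n/3$.

So we may assume that $|H|\in\{3t,3t+1\}$, and $t\ge1$ by Claim~\ref{cl:degree}. By Claim~\ref{cl:2conn}, there are edges $xy$ and $wy'$ with $y$ and $y'$ distinct vertices of $H$. The set
\[
\Gamma^*=\{xy,wy'\}\cup\Gamma(H\setminus\{y,y'\})
\]
has size at most $t+1$. It guards all faces containing $x$ or $w$, and all faces on the side of $H$.

Form $G'$ by deleting $H$ and drawing in its place the edge $xw$ if $|H|=3t$, or a triangle $xzw$ with a new vertex $z$ if $|H|=3t+1$. Then $G'$ is simple, contains a cycle, and has $n-3t$ vertices. So it has a guard set $\Gamma'$ of size at most $n/3-t$. The faces of $G$ on the side of $H'$ are faces of $G'$. There are three cases.
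\begin{itemize}
\item If $\Gamma'$ contains a new edge, replace all its new edges by $\Gamma^*$.
\item If $\Gamma'$ contains no new edge and $|H|=3t$, then $\Gamma'$ guards $F$ and $F'$, because it guards the two faces of $G'$ at $xw$. Add $\Gamma(H\cup Z)$, which has size at most $t$.
\item If $\Gamma'$ contains no new edge and $|H|=3t+1$, then $\Gamma'$ covers $x$ or $w$, because it guards the face $xzw$. Say it covers $x$. Add $\Gamma(H\cup\{w\})$, which has size at most $t$.
\end{itemize}
Each case yields a guard set of $G$ of size at most $n/3$.
\end{proofclaim}

\begin{claim}\label{cl:triangle}
Every triangle of $G$ bounds a face.
\end{claim}

\begin{proofclaim}
Suppose that a triangle $xyz$ has non-empty vertex sets $H$ and $H'$ on its two sides. Then $n=|H|+|H'|+3$. By symmetry, one of the following holds.
\begin{itemize}
\item $|H|\equiv0\pmod3$. The triangle bounds a face of $G-H$, so $\Gamma(V(G)\setminus H)$ covers one of its vertices, say $x$. Take this set together with $\Gamma(H\cup\{y,z\})$, which has size at most $|H|/3$.
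\item $|H|\equiv1\pmod3$. Take $\{xy\}\cup\Gamma(H\cup\{z\})\cup\Gamma(H'\cup\{z\})$, which has size at most $1+(|H|-1)/3+(|H'|+1)/3$.
\item $|H|\equiv|H'|\equiv2\pmod3$. Take $\{xy,yz\}\cup\Gamma(H)\cup\Gamma(H')$, which has size at most $2+(|H|+|H'|-4)/3$.
\end{itemize}
Each case yields a guard set of size at most $n/3$.
\end{proofclaim}

By Claims~\ref{cl:degree}, \ref{cl:3conn}, and~\ref{cl:triangle}, Lemma~\ref{lem:base} applies to $G$. The smallest of the three guard sets has size at most $n/3$, a contradiction.
\end{proof}

\section{Discussion}\label{sec:discussion}

Every face of a convex polyhedron is entirely visible from each of its vertices. So Theorem~\ref{thm:main} implies that the surface of a convex polyhedron with $n$ vertices can be watched by $\floor{n/3}$ guards who each patrol one edge, whatever the lengths of its faces.

The proof is constructive. Besides finding small separations, it needs only proper $4$-colourings of planar graphs~\cite{RSST97}, Gallai--Edmonds decompositions, and bipartite matchings~\cite{LP86}, all of which can be computed in polynomial time. Each inductive step replaces a graph of order $n$ by at most two smaller graphs of total order at most $n+3$. Hence a guard set of size at most $\floor{n/3}$ can be found in polynomial time.

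\section{Open problems}\label{sec:open}

The graphs that we used to show the tightness of Theorem~\ref{thm:main} are far from the base case of its proof.

\begin{problem}
Characterise the $n$-vertex plane graphs whose minimum guard sets have size exactly $n/3$.
\end{problem}

Theorem~\ref{thm:main} does not determine the extremal value within restricted classes. There are triangulations that need about $4n/13$ edges~\cite{BSTZ97}, and quadrangulations that need about $n/4$~\cite{JU20}.

\begin{problem}
Can the constant $1/3$ be lowered for large triangulations, or for large quadrangulations?
\end{problem}

\end{document}
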